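\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title[Bressoud Style Identities for All Parameters]{Bressoud Style Identities \\ for All Values of the Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Kur\c{s}ung\"oz gave a modulo $d$ version of Bressoud's parity condition. It yields partition identities when $2a\equiv 2(k+1)\equiv 0 \pmod d$, and overpartition identities when $d\le 2$. We give a condition modulo $d$ that yields both identities for all $k$, $a$ and $d$, and agrees with the classical conditions for $d=1,2$. We also prove that his restrictions are necessary for his own condition and, when the number of parts is recorded, for every condition that a finite automaton can check.
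\end{abstract}

\maketitle

\section{Introduction}

The Rogers-Ramanujan identities compare partitions whose neighboring parts are restricted with partitions whose parts lie in given residue classes. Gordon \cite{Gordon} extended them to all odd moduli, and Bressoud \cite{Br79} to even moduli. Write $f_i$ for the number of parts equal to $i$.

\begin{theorem}[Gordon, Bressoud]
Let $k\ge2$ and $1\le a\le k$. The partitions of $n$ with $f_1<a$ and $f_i+f_{i+1}<k$ for all $i$ are equinumerous with those into parts $\not\equiv0,\pm a\pmod{2k+1}$. If $a<k$ and one also requires $if_i+(i+1)f_{i+1}\equiv a-1\pmod 2$ whenever $f_i+f_{i+1}=k-1$, the same holds with modulus $2k$.
\end{theorem}

Overpartition analogues were found by Lovejoy \cite{Lovejoy}, by Corteel, Lovejoy and Mallet \cite{CLM}, and in full by Chen, Sang and Shi \cite{CSS1,CSS2}. Kur\c{s}ung\"oz \cite{K} unified these results by means of a condition modulo $d$. The counters below are recalled in Section \ref{secPrelim}.

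\begin{theorem}[Kur\c{s}ung\"oz]\label{thK}
Let $k\ge2$ and $1\le a,d\le k$. If $2a\equiv2(k+1)\equiv0\pmod d$, then ${}_dA_{k,a}(n)={}_dB_{k,a}(n)$. If $d\le2$, then ${}_d\ov A_{k,a}(n)={}_d\ov B_{k,a}(n)$.
\end{theorem}

He asked for another condition modulo $d$, to be added to Gordon's, which is of Bressoud's type for $d=2$ and gives overpartition identities for $d\ge3$. Series of the kind he used had been proposed for study in \cite{CLM}. Kanade, Kur\c{s}ung\"oz and Russell \cite{KKR} examined them and concluded that they give no further overpartition identities for $d\ge3$.

We answer the question, and remove the hypotheses of Theorem \ref{thK} for partitions and overpartitions at once. Our condition defines counters $C$ and $\ov C$ such that
\[
{}_dA_{k,a}(n)={}_dC_{k,a}(n),\qquad {}_d\ov A_{k,a}(n)={}_d\ov C_{k,a}(n)\qquad\text{for all } 1\le a,d\le k .
\]
In fact Kur\c{s}ung\"oz's series count our classes by weight and number of parts for all parameters (Theorem \ref{thMain}). A multiple series with non-negative terms follows for every $d$ (Corollary \ref{corSum}).

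Our condition is not local. It is imposed on the number of ones as the overpartition is repeatedly lowered. This cannot be avoided: a class recognized by a finite automaton can have these series as its generating function only under the hypotheses of Theorem \ref{thK} (Theorem \ref{thAut}). This is in line with the negative conclusion of \cite{KKR}. We also prove the converse of Theorem \ref{thK} itself (Theorem \ref{thConverse}).

For partitions, the lowering map and the associated words are due to Burge \cite{Burge}; see also \cite{AB,IKM}. Corteel and Mallet \cite{CM} extended Burge's work to overpartitions, with a different convention for overlined parts. We prove the version we need, and we count paths by peaks as in \cite{AB,CM}. The new ingredient is a path whose highest $d$ levels form a cycle.

Section \ref{secPrelim} contains the definitions and the quoted results. The proofs are in Section \ref{secMain}, and Section \ref{secFuture} has comments and open problems.

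\section{Preliminaries}\label{secPrelim}

Throughout, $k\ge2$, $1\le a,d\le k$, and
\[
N=k+1-d\ge1,\qquad z=xq .
\]
We write $\res r$ for the least non-negative residue of $r$ modulo $d$, and $(\xi)_n=(\xi;q)_n=\prod_{j=0}^{n-1}(1-\xi q^j)$.

In an overpartition $\lambda$, one part of each size may be overlined. Let $f_i$ and $f_{\ov i}$ count the parts $i$ and $\ov i$. Let $|\lambda|$, $\ell(\lambda)$ and $o(\lambda)$ be the weight, the number of parts and the number of overlined parts. Put
\[
w_i=f_i+f_{\ov i}+f_{i+1},\qquad V(i)=\sum_{j\le i}f_{\ov j},\qquad \rho(i)=\sum_{j\le i}(-1)^jf_{\ov j}.
\]
\emph{Gordon's conditions} are $f_1<a$ and $w_i<k$ for all $i\ge1$. We split $w_i=f_{\rm odd}+f_{\rm even}$ according to the parity of the parts counted.

\begin{defn}[\cite{K}]\label{defB}
The class ${}_d\ov{\mathcal B}_{k,a}$ consists of the overpartitions with $f_1<a$ and
\begin{equation}\label{eqB}
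w_i+\res{a-1-f_{\rm odd}-\rho(i)}<k\qquad(i\ge1),
\end{equation}
and ${}_d\mathcal B_{k,a}$ consists of the partitions in it. Their members of weight $n$ are counted by ${}_d\ov B_{k,a}(n)$ and ${}_dB_{k,a}(n)$. For $y\in\{0,1\}$ and $M=2k+2-d-y$, the coefficient of $q^n$ in
\begin{equation}\label{eqProd}
\frac{(-yq)_\infty\,(q^a,q^{M-a},q^M;q^M)_\infty}{(q)_\infty}
\end{equation}
is ${}_dA_{k,a}(n)$ if $y=0$, and ${}_d\ov A_{k,a}(n)$ if $y=1$.
\end{defn}

An inequality $w+\res r<k$ says that $w<k$, and that $r\equiv0,1,\dots,\delta-1\pmod d$ if $w=k-\delta$ with $1\le\delta\le d-1$. So $B$ and $\ov B$ are the counters of \cite{K} with $s=0$. For $2a\ne M$, the product counts (over)partitions whose non-overlined parts are $\not\equiv0,\pm a\pmod M$.

\begin{defn}
Go through the sizes $i$ in decreasing order. Call $i$ \emph{blocked} if a non-overlined $i+1$ has been selected. If $i$ is not blocked and $\lambda$ has parts of size $i$, select one of them, taking $\ov i$ if it is present. Then subtract $1$ from every selected part, keep the overlines, and discard a part that becomes zero. The result is $\partial\lambda$.
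\end{defn}

For example, in $5+\ov3+3+2+\ov1$ the parts $5$, $\ov3$, $2$ are selected, and the result is $4+3+\ov2+\ov1+1$.

Let $e_i$ and $\ov e_i$ be $1$ or $0$ according as $i$, respectively $\ov i$, is selected or not, and put $\epsilon_i=e_i+\ov e_i$. Primes refer to $\partial\lambda$, so that
\begin{equation}\label{eqLocal}
f_i'=f_i-e_i+e_{i+1},\qquad f'_{\ov i}=f_{\ov i}-\ov e_i+\ov e_{i+1}.
\end{equation}
If $\ov e_{i+1}=1$, then $i$ is not blocked and $\ov e_i=f_{\ov i}$. Hence $\partial\lambda$ is an overpartition.

A superscript $(t)$ refers to $\partial^t\lambda$. If the first $t$ applications of $\partial$ discard $m$ non-overlined and $\ov m$ overlined parts, put $\sigma(t)=t-2m-\ov m$.

\begin{defn}\label{defC}
The class ${}_d\ov{\mathcal C}_{k,a}$ consists of the overpartitions that satisfy Gordon's conditions and
\begin{equation}\label{eqC}
f^{(t)}_1+f^{(t)}_{\ov1}+\res{a-1-f^{(t)}_1+\sigma(t)}<k\qquad(t\ge0),
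\end{equation}
and ${}_d\mathcal C_{k,a}$ consists of the partitions in it. Their members of weight $n$ are counted by ${}_d\ov C_{k,a}(n)$ and ${}_dC_{k,a}(n)$.
\end{defn}

Take $k=d=3$ and $a=1$. The successive images of $6+2+2$ are $5+2+1$, $4+1+1$, $3+1$, $2$, $1$. Here $f_1^{(t)}=\sigma(t)$ until the partition is empty, so \eqref{eqC} holds. On the other hand $4+4+2$ fails at $t=6$, where $f_1^{(6)}=2$ and $\sigma(6)=4$. The members of weight $10$ are
\[
8+2,\qquad 7+3,\qquad 5+5,\qquad 6+2+2 .
\]
There are also four partitions of $10$ into parts $\equiv\pm2\pmod5$, whereas ${}_3B_{3,1}(10)=5$.

For $L\ge0$ put $c^L_{-1}=0$ and
\[
c^L_r=(-1)^rz^{Lr}q^{Lr^2+d\binom{r+1}2}\frac{(z^d;q^d)_r}{(q^d;q^d)_r},\qquad Y_r=\prod_{j=1}^r(1+yq^{-j}).
\]
For an integer $h$ define
\begin{equation}\label{eqPsi}
\Psi_h(z)=\frac{(-yz)_\infty}{(z)_\infty}\sum_{r\ge0}T_r(z)\,(q^{-rh}-z^hq^{rh}),\qquad T_r(z)=\frac{c^N_rY_r}{(-yz)_r}.
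\end{equation}
For $y=0$ and $y=1$, $\Psi_a$ is the series ${}_dG^0_{k,a}(x;q)$, respectively ${}_d\ov G^0_{k,a}(x;q)$, of \cite{K}. In these cases $T_r(q)=(-1)^rq^{M\binom{r+1}2}$, so Jacobi's triple product identity shows that $\Psi_a(q)$ equals \eqref{eqProd}.

We quote the following from \cite[Section 3]{K}, for $y\in\{0,1\}$. The series
\[
G^s_h=\frac{(1-z^{d-s})\Psi_{h+s}+(z^{d-s}-z^d)\Psi_{h+s-d}}{1-z^d}\qquad(0\le s<d)
\]
satisfy, for $h\ge1$ and $h+s\le k$,
\begin{equation}\label{eqFE}
G^s_h(z)-G^{\res{s+1}}_{h-1}(z)=z^{h-1}\bigl\{G^0_{k+1-h-s}(zq)+yz\,G^0_{k-h-s}(zq)\bigr\}.
\end{equation}
The same equations are satisfied by generating functions $F^s_h$ with $F^s_0=0$. Here $F_a=F^0_a$ is the sum of $x^{\ell(\lambda)}q^{|\lambda|}$ over ${}_d\mathcal B_{k,a}$ if $y=0$, and over ${}_d\ov{\mathcal B}_{k,a}$ if $y=1$. Finally, $F_a=\Psi_a$ under the hypothesis
\begin{equation}\tag{H}
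y=0\text{ and }2a\equiv2(k+1)\equiv0\pmod d,\qquad\text{or}\qquad y=1\text{ and }d\le2 .
\end{equation}

We also use two forms of Bailey's lemma \cite{An84}. If $\beta_n=\sum_{r=0}^n\alpha_r/((q)_{n-r}(\xi q)_{n+r})$ for all $n$, then
\begin{align}
\sum_{j=0}^n\frac{\xi^jq^{j^2}\beta_j}{(q)_{n-j}}&=\sum_{r=0}^n\frac{\xi^rq^{r^2}\alpha_r}{(q)_{n-r}(\xi q)_{n+r}},\label{eqBailey1}\\
\sum_{n\ge0}\xi^nq^{n^2}Y_n\beta_n&=\frac{(-y\xi)_\infty}{(\xi q)_\infty}\sum_{r\ge0}\frac{\xi^rq^{r^2}Y_r\,\alpha_r}{(-y\xi)_r}.\label{eqBailey2}
\end{align}

\section{Main Results}\label{secMain}

Let $X_i(\lambda)$ be the letter $D$ if $e_i=1$, the letter $S$ if $\ov e_i=1$, and the letter $U$ otherwise. The \emph{word} of $\lambda$ is $X_1(\lambda)X_1(\partial\lambda)X_1(\partial^2\lambda)\cdots$. A \emph{peak} of a word is a letter $S$, or a letter $D$ that immediately follows a $U$. Its \emph{position} is the number of letters before it.

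\begin{lemma}\label{lemWord}
Taking the word is a bijection from overpartitions to the infinite words in $U,D,S$ with finitely many letters other than $U$. The numbers of non-overlined and overlined parts are the numbers of letters $D$ and $S$. Moreover, $|\lambda|-\ell(\lambda)$ is the sum of the positions of the peaks.
\end{lemma}

\begin{proof}
The selection rule and \eqref{eqLocal} define a map $(X_{i+1},f_i,f_{\ov i})\mapsto(X_i,f'_i,f'_{\ov i})$. It is a bijection of $\{U,D,S\}\times\mathbb Z_{\ge0}\times\{0,1\}$, with the following inverse.
\begin{itemize}
\item If $X_i=U$ and $f_i'\ge1$, then $X_{i+1}=D$ and $(f_i,f_{\ov i})=(f_i'-1,f'_{\ov i})$.
\item Otherwise $X_{i+1}$ is $S$ or $U$ according as $f'_{\ov i}$ is $1$ or $0$, and $(f_i,f_{\ov i})=(f_i'+e_i,\ov e_i)$.
\end{itemize}
Apply this for $i=1,2,\dots$ to any prescribed $X_1$ and $\partial\lambda$. Beyond the largest part of $\partial\lambda$ it gives $X_{i+1}=U$, and then zero frequencies. So $\lambda\mapsto(X_1,\partial\lambda)$ is a bijection onto all such pairs. Since $\partial$ reduces the weight of a non-empty overpartition, the first two assertions follow.

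Next we claim that
\begin{equation}\label{eqEnergy}
\epsilon_{i+1}(1-e'_{i+1})=\ov e_i{}'+(1-\epsilon_i)e_i'\qquad(i\ge1).
\end{equation}
If $e'_{i+1}=1$, both sides vanish. Suppose $e'_{i+1}=0$, so that $i$ is not blocked in $\partial\lambda$. If $\ov e_{i+1}=1$, then $\partial\lambda$ contains $\ov i$, and both sides are $1$. If $e_{i+1}=1$, then $\epsilon_i=0$ and $\partial\lambda$ contains $i$, so both sides are again $1$. If $\epsilon_{i+1}=0$, then $\partial\lambda$ does not contain $\ov i$, and contains $i$ only if $\epsilon_i=1$. Then both sides are $0$.

Put $p(\lambda)=\sum_{i\ge1}(\ov e_i+e_{i+1})$. Summing \eqref{eqEnergy} over $i$ gives
\[
p(\lambda)=p(\partial\lambda)+\ov e_1+(1-\epsilon_1)e_1' .
\]
By induction, $p(\lambda)$ is the number of peaks. Passing to $\partial\lambda$ reduces $|\lambda|-\ell(\lambda)$ by $\sum_{i\ge2}\epsilon_i=p(\lambda)-\ov e_1$. Deleting the first letter reduces the sum of the positions by the same amount.
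\end{proof}

Put $\phi_i=iw_i+f_{i+1}+V(i)$. Then $\phi_i\equiv f_{\rm odd}+\rho(i)\pmod 2$.

\begin{lemma}\label{lemWindow}
Let $c\ge1$ and suppose $w_i\le c$ for all $i$. Then the same holds for $\partial\lambda$, and, as sets of residues modulo $2$,
\[
\{\phi_i: w_i=c\}=\{f_1^{(t)}+\sigma(t): f_1^{(t)}+f_{\ov1}^{(t)}=c\}.
\]
In particular, $\max_iw_i=\max_t\bigl(f_1^{(t)}+f^{(t)}_{\ov1}\bigr)$.
\end{lemma}

\begin{proof}
Congruences in this proof are modulo $2$. Put $\chi=1+\ov e_1\equiv\sigma(1)$ and $\eta_i=\ov e_{i+1}+e_{i+2}$. We have $\eta_i+e_{i+1}\le1$, and if $\eta_i+e_{i+1}=0$ then $\lambda$ has no part of size $i+1$. By \eqref{eqLocal},
\[
w_i'=w_i-\epsilon_i+\eta_i,\qquad \phi_i'=iw_i'+f_{i+1}+V(i)+\eta_i-e_{i+1}-\ov e_1 .
\]
There are three cases.

(a) $\epsilon_i=\eta_i$. Then $w_i'=w_i$. If $\eta_i+e_{i+1}=0$, there are no parts of size $i$ or $i+1$. So $w_i=c$ implies $\eta_i+e_{i+1}=1$, and $\phi_i'\equiv\phi_i+\chi$.

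(b) $\epsilon_i=0$, $\eta_i=1$. Then $i$ is not blocked, so $w_i=f_{i+1}$ and $w_i'=f_{i+1}+1\le w_{i+1}\le c$. If $w_i'=c$, then $w_{i+1}=c$ and $f_{\ov{i+1}}+f_{i+2}=1$. This gives $\phi_i'\equiv\phi_{i+1}+\chi$.

(c) $\epsilon_i=1$, $\eta_i=0$. Then $w_i'<w_i$, and we now know that all $w'_j\le c$. Here $e_{i+1}=0$, so there is no part of size $i+1$. Suppose $w_i=c$. Then there are $c$ parts of size $i$, and $\phi_i=ic+V(i)$. If $i\ge2$, all these parts contribute to $w'_{i-1}$, so $w'_{i-1}=c$. Also $f_i'=c-1$ and $V'(i-1)=V(i)-\ov e_1$, so $\phi'_{i-1}\equiv\phi_i+\chi$.

Finally, if $f_1+f_{\ov1}=c$, then $w_1=c$ and $\phi_1\equiv f_1$. Thus $\{\phi_i:w_i=c\}$ consists of $\{\phi_i'+\chi:w_i'=c\}$, together with $f_1$ when $f_1+f_{\ov1}=c$. Induction on $|\lambda|$ proves the displayed equality. The last assertion follows by taking $c=\max_i w_i$.
\end{proof}

For $1\le h\le k$ put
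\[
h^+=h+1\quad(h<k),\qquad k^+=k+1-d .
\]
A word drives a walk in which $D$ takes $h$ to $h-1$, $U$ takes $h$ to $h^+$, and $S$ acts as $U$ followed by $D$. The word is \emph{admissible from $h$} if the walk started at $h$ never reaches $0$.

\begin{lemma}\label{lemPath}
An overpartition lies in ${}_d\ov{\mathcal C}_{k,a}$ if and only if its word is admissible from $a$.
\end{lemma}

\begin{proof}
Consider the ordinary path which starts at $a$, with $U=+1$, $D=-1$ and $S=UD$. Its height after $t$ letters is $H_t=a+\sigma(t)$. At any moment, the walk is lower than the path by $jd$, where $j$ is the number of levels among $N+d,N+2d,\dots$ that the path has reached. Say that the path \emph{descends across} an interval if it visits the upper end and afterwards the lower end. Then the word is admissible if and only if the path stays positive and descends across no interval $[jd,jd+N]$.

Put $\underline H_t=H_t-f_1^{(t)}$. By \eqref{eqLocal}, $\underline H_{t+1}=\underline H_t$, except when the size $1$ is absent from $\partial^t\lambda$ and not blocked. In that case $\underline H_t=H_t$ and $\underline H_{t+1}=H_t+1$. Hence $\underline H_t=\min_{t'\ge t}H_{t'}$. In particular, the path stays positive exactly when $f_1<a$.

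If $\partial^t\lambda$ contains $\ov1$, then the next step of the path is upward and $\underline H_{t+1}=\underline H_t$. So for every $t$ the path descends across
\[
I_t=[\underline H_t,\;H_t+f^{(t)}_{\ov1}].
\]
Every vertex of the path is either some $H_t$ or the middle of an $S$. So every interval across which it descends lies in some $I_t$.

The least multiple of $d$ which is at least $\underline H_t$ is $\underline H_t+d-1-\res{\underline H_t-1}$. Therefore $I_t$ contains no $[jd,jd+N]$ precisely when \eqref{eqC} holds at $t$. By Lemma \ref{lemWindow}, \eqref{eqC} implies $w_i<k$ for all $i$.
\end{proof}

For $L\ge0$ and any integer $h$, put $\beta^L_{-1}(h)=0$ and
\[
\beta^L_n(h)=\sum_{r=0}^n\frac{c^L_r\,(q^{-rh}-z^hq^{rh})}{(q)_{n-r}(z)_{n+r+1}},\qquad
\gamma^L_n(h)=\sum_{r=0}^n\frac{c^L_rq^{-rh}-c^L_{r-1}(zq^{r-1})^h}{(q)_{n-r}(z)_{n+r}} .
\]

\begin{lemma}\label{lemCount}
Let $1\le h\le k$. Give each word in $U$ and $D$ the weight $z^mq^P$, where $m$ is the number of letters $D$ and $P$ is the sum of the positions of the peaks. The words with $n$ peaks that are admissible from $h$ have generating function $z^nq^{n^2}\beta^{k-d}_n(h)$.
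\end{lemma}

\begin{proof}
For every $L$ we have $\beta^L_n(0)=0$, $\gamma^L_0(h)=1$, and
\begin{align}
\beta^L_n(h)&=\gamma^L_n(h)+zq^n\beta^L_n(h-1),\label{eqR1}\\
\gamma^L_n(h)&=q^n\gamma^L_n(h+1)+\beta^L_{n-1}(h),\label{eqR2}\\
\gamma^L_n(L+d)&=\gamma^L_n(L).\label{eqR3}
\end{align}
Indeed, the $r$th numerator of $\beta^L_n(h)-zq^n\beta^L_n(h-1)$ is
\[
c^L_r\{q^{-rh}(1-zq^{n+r})-z^hq^{rh}(1-q^{n-r})\},
\]
and that of $\gamma^L_n(h)-q^n\gamma^L_n(h+1)$ is
\[
c^L_rq^{-rh}(1-q^{n-r})-c^L_{r-1}(zq^{r-1})^h(1-zq^{n+r-1}).
\]
Cancelling, and shifting $r$ in the second terms, gives \eqref{eqR1} and \eqref{eqR2}. Equation \eqref{eqR3} holds term by term, because
\[
(1-q^{dr})\,c^L_r=-z^Lq^{(2r-1)L+dr}(1-z^dq^{d(r-1)})\,c^L_{r-1}.
\]

Let $g_n(h)$ be the generating function in the lemma, with $g_n(0)=0$. Let $\tilde g_n(h)$ be the part that comes from words beginning with $U$, so $\tilde g_0(h)=1$. Separating the beginnings $D$, $UU$ and $UD$ gives
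\begin{align*}
g_n(h)&=\tilde g_n(h)+zq^ng_n(h-1),\\
\tilde g_n(h)&=q^n\tilde g_n(h^+)+zq^{2n-1}g_{n-1}(h^+-1)\qquad(n\ge1).
\end{align*}
These equations have a unique solution, since for $n\ge1$ the linear system for $\tilde g_n$ has matrix congruent to the identity modulo $q$.

Take $L=k-d$. Then $g_n=z^nq^{n^2}\beta_n^L$ and $\tilde g_n=z^nq^{n^2}\gamma^L_n$ is a solution. This follows from \eqref{eqR1} and \eqref{eqR2}, except for the second equation at $h=k$. There $k^+=L+1$, and we use \eqref{eqR3} followed by \eqref{eqR2} at $h=L$.
\end{proof}

\begin{theorem}\label{thMain}
For all $k\ge2$ and $1\le a,d\le k$,
\begin{equation}\label{eqMain}
\sum_{\lambda\in{}_d\ov{\mathcal C}_{k,a}}x^{\ell(\lambda)}y^{o(\lambda)}q^{|\lambda|}=\Psi_a(xq).
\end{equation}
Consequently, for all $n$,
\[
{}_dA_{k,a}(n)={}_dC_{k,a}(n)\qquad\text{and}\qquad{}_d\ov A_{k,a}(n)={}_d\ov C_{k,a}(n).
\]
For $d\le2$ we have ${}_d\ov{\mathcal C}_{k,a}={}_d\ov{\mathcal B}_{k,a}$. If $2a\equiv2(k+1)\equiv0\pmod d$, then ${}_d\mathcal C_{k,a}$ and ${}_d\mathcal B_{k,a}$ have equally many members of each weight and number of parts.
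\end{theorem}

\begin{proof}
Every word in $U,D,S$ arises in exactly one way from a word in $U,D$ by contracting some of its factors $UD$ to $S$. Contraction preserves admissibility, the number of peaks, and the number of letters other than $U$. Contracting the $j$th peak from the right lowers the sum of the positions by $j$, whatever other peaks are contracted. So by Lemmas \ref{lemWord}, \ref{lemPath} and \ref{lemCount}, the left side of \eqref{eqMain} is
\begin{equation}\label{eqPeaks}
\sum_{n\ge0}z^nq^{n^2}Y_n\,\beta^{N-1}_n(a).
\end{equation}
Since $z^rq^{r^2}c_r^{N-1}=c^N_r$, equation \eqref{eqBailey2} with $\xi=z$ turns this into $\Psi_a(z)$. Setting $x=1$ and $y=0,1$ gives the two identities.

For $d=1$ both classes are defined by Gordon's conditions, by Lemma \ref{lemWindow}. For $d=2$, condition \eqref{eqB} asks in addition that $\phi_i\equiv a-1\pmod2$ whenever $w_i=k-1$. This is equivalent to \eqref{eqC}, by Lemma \ref{lemWindow} with $c=k-1$. The last assertion holds because $F_a=\Psi_a$ under (H).
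\end{proof}

For $1\le b\le d$, define polynomials with non-negative coefficients by $W_0(b)=1$ and
\[
W_n(b)=\sum_{1\le c\le h\le d-1}q^{n\res{h-b}}(xq^n)^{h-c}\,W_{n-1}(c).
\]

\begin{cor}\label{corSum}
With $b=\max(1,a-N)$,
\[
\sum_{\lambda\in{}_d\mathcal C_{k,a}}x^{\ell(\lambda)}q^{|\lambda|}
=\sum_{n_1\ge\dots\ge n_N\ge0}\frac{x^{n_1+\dots+n_N}\,q^{n_1^2+\dots+n_N^2+n_a+\dots+n_N}\;W_{n_N}(b)}{(q)_{n_1-n_2}\cdots(q)_{n_{N-1}-n_N}\,(q^d;q^d)_{n_N}},
\]
where $n_a+\dots+n_N=0$ if $a>N$.
\end{cor}

\begin{proof}
Apply \eqref{eqBailey1} to $\gamma^L_n(h)$ with $\xi=x$, and to $\gamma^L_n(1)=\beta^L_n(1)$ with $\xi=z$. We get
\begin{equation}\label{eqChain}
\gamma^{L+1}_n(h+1)=\sum_{j=0}^n\frac{x^jq^{j^2}\gamma^L_j(h)}{(q)_{n-j}},\qquad
\gamma^{L+1}_n(1)=\sum_{j=0}^n\frac{x^jq^{j^2+j}\gamma^L_j(1)}{(q)_{n-j}}.
\end{equation}
For $L=0$ and $n\ge1$, equations \eqref{eqR2} and \eqref{eqR3} give
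\[
(1-q^{dn})\gamma^0_n(b)=\sum_{h=1}^{d-1}q^{n\res{h-b}}\beta^0_{n-1}(h).
\]
By \eqref{eqR1}, $\beta^0_{n-1}(h)=\sum_{c=1}^h(xq^n)^{h-c}\gamma^0_{n-1}(c)$. Hence $\gamma^0_n(b)=W_n(b)/(q^d;q^d)_n$. Now unfold $\gamma^N_n(a)$ by \eqref{eqChain}. As $n\to\infty$, $(q)_\infty\gamma^N_n(a)$ tends to $\Psi_a$ with $y=0$.
\end{proof}

For $d=1$ we have $W_n=0$ when $n\ge1$, and for $d=2$ we have $W_n(1)=1$. These are the sums of Andrews \cite{An74} and Bressoud \cite{Br80}. For overpartitions, substitute $\beta_n^{N-1}(a)=\sum_{c=1}^a(zq^n)^{a-c}\gamma_n^{N-1}(c)$ in \eqref{eqPeaks} and unfold in the same way. This again gives a multiple series with non-negative terms.

We turn to the necessity of (H). Call a class \emph{finite-state} if there is a deterministic automaton, with finitely many states and transitions, which reads $(f_1,f_{\ov1}),(f_2,f_{\ov2}),\dots$ and rejects exactly when a required transition is missing. This covers every rule on a bounded number of consecutive bounded frequencies. The rule may depend on $i$, $\rho(i)$, $V(i)$ or the number of smaller parts, modulo a fixed integer. The notion is close to Andrews' linked partition ideals \cite[Ch.~8]{Book}; for automata in this setting see \cite{TT,Bar}.

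\begin{theorem}\label{thAut}
Let $y\in\{0,1\}$. There is a finite-state class of partitions (if $y=0$) or overpartitions (if $y=1$) with $\sum_\lambda x^{\ell(\lambda)}q^{|\lambda|}=\Psi_a(xq)$ if and only if {\rm(H)} holds.
\end{theorem}

\begin{proof}
The classes of Definition \ref{defB} are finite-state, so (H) is sufficient. Conversely, suppose that such a class exists. We may assume $d\ge3$.

Let $\Phi_1(z),\dots,\Phi_m(z)$ be the generating functions of the classes accepted from the various states. Reading one letter expresses each $\Phi_i(z)$ as a $\mathbb Z[z]$-linear combination of the $\Phi_j(zq)$. So the $\mathbb Q(q)[z]$-module they generate is stable under $z\mapsto z/q$. It is Noetherian, so some $\Psi_a(z/q^J)$ is a combination of the $\Psi_a(z/q^j)$ with $0\le j<J$. Replace $z$ by $zq^J$, and let $P(z)$ denote the sum over $r$ in \eqref{eqPsi} with $h=a$. We obtain
\begin{equation}\label{eqMonic}
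\sum_{j=0}^J\pi_j(z)\frac{(z)_j}{(-yz)_j}P(zq^j)=0,\qquad \pi_j\in\mathbb Q(q)[z],\quad\pi_0=1 .
\end{equation}

We have $T_r(z)=\prod_{j=1}^r\kappa(z,q^j)$, where
\[
\kappa(z,t)=-(z/q)^Nt^{2N+d}\,\frac{1-(zt/q)^d}{1-t^d}\cdot\frac{1+y/t}{1+yzt/q}.
\]
Let $\omega=e^{2\pi i/d}$, and define
\[
P^\omega(z)=\sum_{r\ge0}\bigl((\omega q^r)^{-a}-(z\omega q^r)^a\bigr)\prod_{j=1}^r\kappa(z,\omega q^j).
\]
We claim that, as a power series in $z$,
\begin{equation}\label{eqTwist}
\sum_{j=0}^J\omega^{Nj}\pi_j(z)\frac{(z)_j}{(-y\omega z)_j}P^\omega(zq^j)=0 .
\end{equation}

Let $\zeta=e^{2\pi i/(dR)}$, with $R$ so large that no $\pi_j$ has a pole at $q=\zeta$. Modulo $z^{2NR}$, only the terms $r<2R$ of $P$ matter. Those with $r<R$ are regular at $q=\zeta$, and the others have at most simple poles. As $q\to\zeta$,
\[
(1-q^{dR})T_R(z)\to Z(z)=\text{const}\cdot\frac{z^{NR}(1-z^{dR})}{(-yz;\zeta)_R}.
\]
The constant is non-zero, because $d\ge3$ gives $\zeta^j\ne-1$ for $1\le j\le R$. Since $\zeta^R=\omega$,
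\[
(1-q^{dR})P(z)\to Z(z)\,P^\omega(z)\big|_{q=\zeta}\pmod{z^{2NR}},\qquad
\frac{Z(z\zeta^j)}{Z(z)}=\omega^{Nj}\frac{(-yz;\zeta)_j}{(-y\omega z;\zeta)_j}.
\]
Multiply \eqref{eqMonic} by $1-q^{dR}$, let $q\to\zeta$, and divide by $Z(z)$. This shows that \eqref{eqTwist} holds at $q=\zeta$ modulo $z^{NR}$. Each coefficient on the left of \eqref{eqTwist} is therefore a rational function of $q$ with infinitely many zeros. The claim follows.

Now fix a transcendental $q\in(0,1)$. The terms of \eqref{eqTwist} are meromorphic functions of $z$ on $\mathbb C$, and they have no poles on $[0,\infty)$ because $\omega\ne-1$. So \eqref{eqTwist} holds on $[0,\infty)$. The factors $(z)_j$ force first $P^\omega(1)=0$, and then $P^\omega(1/q)=0$.

Both series terminate. First, $P^\omega(1)=\omega^{-a}-\omega^a$, so $d\mid2a$. Using this,
\[
P^\omega(1/q)=\omega^a(1-q^{-a})\left(1-\omega^{2N}\,\frac{q+y\omega^{-1}}{q+y\omega}\right).
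\]
Hence $\omega^{2N}=1$ and $y\omega^{-1}=y\omega$. So $d\mid2(k+1)$ and $y=0$, which is (H).
\end{proof}

Theorem \ref{thAut} records the number of parts. For the classes of Definition \ref{defB}, the weight alone is enough.

\begin{theorem}\label{thConverse}
We have ${}_dA_{k,a}(n)={}_dB_{k,a}(n)$ for all $n$ if and only if $2a\equiv2(k+1)\equiv0\pmod d$. We have ${}_d\ov A_{k,a}(n)={}_d\ov B_{k,a}(n)$ for all $n$ if and only if $d\le2$.
\end{theorem}

\begin{proof}
Let $y\in\{0,1\}$ and suppose that (H) fails, so $d\ge3$. Put $\Delta_h=\Psi_h-F_h$. We must show that $\Delta_a(q)\ne0$. Let $\|h\|$ be the distance from $h$ to $d\mathbb Z$. Call $h$ \emph{good} if $d\mid2h$, and \emph{bad} otherwise.

Applying \eqref{eqFE} repeatedly gives, for $1\le h\le k$,
\begin{equation}\label{eqDelta}
\Delta_h(z)=E_h(z)+\sum_{f=0}^{h-1}z^f\{\Delta_{k+1-b}(zq)+yz\,\Delta_{k-b}(zq)\}.
\end{equation}
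Here $b$ is the least integer greater than $f$ that is congruent to $h$ modulo $d$. With $s=\res h$, and using $\Psi_{s-d}=-z^{s-d}\Psi_{d-s}$,
\[
E_h=G_0^s=\frac{(1-z^{d-s})\Psi_s-(1-z^s)\Psi_{d-s}}{1-z^d}.
\]
If $h$ is good, then $E_h=0$. If $h$ is bad, the terms $r=0$ of \eqref{eqPsi} cancel in $E_h$, and the lowest power comes from $r=1$ alone:
\begin{equation}\label{eqOrder}
E_h(q^i)=\pm q^{(i+1)N+\|h\|-y}+\text{higher powers},
\end{equation}
with the plus sign exactly when $\res h<d/2$.

Choose $u,v\in\{1,\dots,d\}$ with $u\equiv a$ and $v\equiv k+1-a\pmod d$. Let $u_i=u$ for odd $i$, and $u_i=v$ for even $i$. Iterating \eqref{eqDelta} writes $\Delta_a(q)$ as a sum of terms $q^{|\mu|}E_h(q^i)$, which we say have \emph{level} $i$. The iteration converges because $\Delta_h\in z\mathbb Z[[z,q]]$. At level $i$, $\mu$ runs over distinct overpartitions with parts less than $i$, including the empty one. Modulo $d$, $h$ differs from $u_i$ by at most $o(\mu)$. At level $2$ we have $h\equiv v-o(\mu)$.

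By \eqref{eqOrder}, a term of level $i$ has order at least
\[
\nu_i=(i+1)N+\|u_i\|-y,
\]
and equality requires $\mu=\emptyset$ or $\mu=\ov1$. Since $u+v\equiv N$, we have $\nu_i\le\nu_{i+1}$. Also $\nu_i<\nu_{i+2}$.

\emph{Case 1: $u$ and $v$ are good.} Then $y=1$ and $N\ge d/2$. The only non-zero terms below level $3$ have level $2$ and $o(\mu)=1$. The unique lowest of them has $\mu=\ov1$ and order $3N+\|v-1\|<4N$. Non-zero terms of higher level have order at least $4N$. So $\Delta_a(q)\ne0$.

\emph{Case 2: $u$ is good and $v$ is bad.} Level $1$ vanishes. At level $2$, $\mu=\emptyset$ has order $\nu_2$. The term $\mu=\ov1$ can have this order only if $v<d/2$, and then it has the same sign. If $\nu_3=\nu_2$, then $\|v\|=N+\|u\|$, so $u=d$, and every non-zero term of level $3$ has order greater than $\nu_3$. So $\Delta_a(q)\ne0$.

\emph{Case 3: $u$ is bad.} If $\nu_1<\nu_2$, level $1$ gives the unique lowest term. Otherwise $\|u\|=N+\|v\|$. Then $N\le u$ and $u+v<2d$, so $u+v=N+d=k+1$, and hence $a=u$. If $u>d/2$, then $v=N+\|u\|=2N+\|v\|$, which forces $v=N+d/2$ and $u=d/2$, a contradiction. Thus $2u<d$. We compare the two sides directly.

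Condition \eqref{eqB} fails at $i$ exactly when
\begin{equation}\label{eqFail}
f_{\rm odd}\ge\alpha\ \text{ and }\ f_{\rm even}\ge N-\alpha\quad\text{for some }\alpha\equiv u-\rho(i)\pmod d.
\end{equation}
If $y=0$, this means $f_{\rm odd}\ge u$ or $f_{\rm even}\ge v$. So
\[
(q)_\infty F_a(q)=(q^u;q^{2u})_\infty(q^{2v};q^{2v})_\infty .
\]
Now $u<M-u<M<2v$. Equality with \eqref{eqProd} would therefore force $M-u=3u$ and $M=5u$, which is absurd.

Let $y=1$, and suppose $\Delta_a(q)=0$. Call an overpartition \emph{rejected} if $f_1<u$ but \eqref{eqB} fails. By the triple product identity, the rejected overpartitions have generating function
\begin{equation}\label{eqRej}
q^{n_0}(1+2q+4q^2+\cdots),\qquad n_0=M-u=u+2v-d-1<2v-1 .
\end{equation}
By \eqref{eqFail}, a rejected overpartition has $f_j-\rho(j-1)\ge v$ for some even $j$, or $f_j+\rho(j-1)\ge u$ for some odd $j\ge3$. The first alternative needs weight at least $2v-1$. The second needs weight at least $3u-1$, and at least $5u-4$ if $j\ge5$ and $u\ge2$.

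The overpartition with $u-1$ parts $3$ and one part $\ov2$ is rejected. Hence $n_0=3u-1$, that is, $2v=2u+d$. Then $d\ge2u+2$ and $N=2u-d/2\ge1$, so $u\ge2$ and $2v-1>3u+1$.

If $u\ge3$, a rejected overpartition of $3u+1$ has $f_3+f_{\ov2}-f_{\ov1}\ge u$. There are at most three of these: $u$ parts $3$ together with $1$, and $u-1$ parts $3$ together with $\ov2+2$ or $\ov2+1+1$. But \eqref{eqRej} requires four. If $u=2$, then $d=k=6$, and $3+3$, $3+\ov2+1$ and $\ov4+\ov2$ are rejected. But \eqref{eqRej} allows only two of weight $6$. This completes the proof.
\end{proof}

\section{Discussion and Further Research}\label{secFuture}

The products \eqref{eqProd} already occur in the classical theorems, with other values of $k$ and $a$. The substance of Theorem \ref{thMain} is that one rule modulo $d$ produces all of them, with the number of parts following the series \eqref{eqPsi}. For the same reason, Theorem \ref{thAut} has to keep the variable $x$.

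We have worked with the case $s=0$ of \cite{K}. The companion series are covered too when $s\neq0$ and $d\le a+s\le k$. Applying \eqref{eqFE} $d-s$ times gives
\[
G^s_a(z)=\Psi_{a+s-d}(z)+\sum_{f=a+s-d}^{a-1}z^f\{\Psi_{k+1-a-s}(zq)+yz\,\Psi_{k-a-s}(zq)\}.
\]
By Theorem \ref{thMain}, this counts the members of ${}_d\ov{\mathcal C}_{k,a+s-d}$ together with the overpartitions that have $a+s-d\le f_1<a$ and fall into ${}_d\ov{\mathcal C}_{k,\,k+1-a-s-f_{\ov1}}$ when $1$ is subtracted from every part. A class with last index $0$ is empty, and for $y=0$ one takes partitions only. No congruence hypothesis is needed. We offer no interpretation outside this range of $a+s$.

Under (H), the classes ${}_d\mathcal B_{k,a}$ and ${}_d\mathcal C_{k,a}$ are equinumerous, but for $d\ge3$ they need not coincide. For instance, $3+2+2+2$ lies in ${}_3\mathcal C_{5,3}$ and not in ${}_3\mathcal B_{5,3}$. We do not know a direct bijection between them.

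Kur\c{s}ung\"oz also asked for multiple series for his own classes when $d\ge3$. Corollary \ref{corSum} supplies one for ${}_d\mathcal B_{k,a}$ under (H), which by Theorem \ref{thConverse} is exactly when his identity holds. It does not settle the question for the other parameters. It would also be of interest to find a closed form for the polynomials $W_n(b)$.

\end{document}
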